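\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newcommand{\G}{\Gamma}
\newcommand{\fc}{\mathfrak c}
\newcommand{\w}{\mathrm w}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ai}{\mathcal A_\infty}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\cs}{cs}

\title[Twisted and higher $\eta$-invariants]{Two-cocycle twists and higher $\eta$-invariants without the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
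We show that the $L^2$-$\eta$-invariant of a closed spin manifold of positive scalar curvature, twisted by a multiplier $e^{is\fc}$ of the fundamental group, is a polynomial in $s$. No assumption is made on the group or on the cocycle $\fc$. If $\fc$ grows subexponentially, the coefficients are Lott's higher $\eta$-invariants whenever these are defined. For the Connes--Moscovici algebra this proves a conjecture of Azzali and Wahl for all groups. The main step is that the trace of a continuous family of idempotents in twisted $\ell^1$-algebras depends polynomially on the twist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two kinds of secondary invariants of a closed odd-dimensional spin manifold $M$ with positive scalar curvature and fundamental group $\G$. Both are attached to a real $2$-cocycle $\fc$ on $\G$. We begin by describing them.

The cocycle determines a closed $2$-form $\w_\fc$ on $M$, which becomes exact on the universal covering. Let $D_s$ be the Dirac operator of the covering, twisted by a connection of curvature $is\w_\fc$. It commutes with a projective action of $\G$ and is invertible for small $s$. The index theory of such operators goes back to Gromov \cite{Gr} and Mathai \cite{Ma}. Azzali and Wahl \cite{AW} defined the twisted $L^2$-$\eta$-invariant $\eta_{(2)}(D_s)$ and proved an Atiyah--Patodi--Singer theorem for it. On the other hand, Lott \cite{Lo} associated a higher $\eta$-invariant $\eta_b(M)$ to a group cocycle $b$. It is defined when the cyclic cocycle of $b$ extends to a smooth subalgebra of $C^*_r\G$.

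On a closed even-dimensional manifold the twisted index equals the higher index for the cocycle $\exp(-s\fc/2\pi)$. The secondary counterpart of this fact is
\begin{equation}\label{conj}
\eta_{(2)}(D_s)=\sum_{k\ge0}\frac1{k!}\Bigl(-\frac s{2\pi}\Bigr)^k\eta_{\fc^k}(M).
\end{equation}
(Our $s$ is $-2\pi$ times the parameter of \cite{AW}. Normalizations are fixed in \S\ref{eta}.) Assuming that the right hand side is defined, Azzali and Wahl proved \eqref{conj} under two hypotheses \cite[Theorem 10.1]{AW}. The first is the Baum--Connes conjecture with coefficients. The second is the analogue of \eqref{conj} on the $K$-theory of the reduced twisted algebra, which they checked for torsion-free groups satisfying the Baum--Connes conjecture and for cocompact Fuchsian groups. They conjectured that neither hypothesis is needed. We know of no later progress on this. The Baum--Connes conjecture itself has since been disproved \cite{O2}.

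\medskip
Our main result is Theorem \ref{main}. Its first part says that \emph{for every group and every cocycle, $\eta_{(2)}(D_s)$ is a polynomial in $s$} on the whole interval on which the Lichnerowicz formula gives invertibility. Its second part identifies the coefficients with the higher $\eta$-invariants, for any smooth subalgebra, provided $\fc$ has subexponential growth. This proviso is automatic for the Connes--Moscovici algebra, which is the usual choice and the one constructed in \cite{AW}. For that algebra the conjecture therefore holds for all groups, and the sum in \eqref{conj} is finite (Corollary \ref{CM}). When the cocycles do not extend, the coefficients of the polynomial still exist and can serve as a substitute for Lott's invariants.

Behind this is a result on twisted group algebras that involves no manifold: \emph{the trace of a continuous family of idempotents over $\ell^1(\G,e^{is\fc})$ is a polynomial in $s$} (\S\ref{poly}). For free abelian groups this follows from Elliott's formula \cite{El}. A priori the trace is only continuous in $s$, because $\fc$ may grow arbitrarily fast. If $\fc$ grows subexponentially, the derivatives are cyclic pairings (\S\ref{loops}), as the St\v reda formula \cite{St} and Getzler's Gauss--Manin connection \cite{Ge} suggest.

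The method comes from OpenAI's proof of the $\ell^1$-Bass conjecture \cite{O1}. From there we take the expression of a trace as an average of curvature Pfaffians over simplices. We also take the plan of making the curvature small by averaging over many time scales, with derivatives controlled through square roots of probability weights and with an order kernel at the last scale. The theorem of \cite{O1} does not apply here, since our idempotents exist only on an interval of parameters and do not lift to idempotents over a central extension of $\G$. We need connections whose dependence on the central variable involves only low frequencies. These have a pole, and a bound on its order is what yields a polynomial. We construct them in full in \S\ref{conn}.

In \S\ref{index} we represent the twisted index class over $\ell^1$. Wang, Xie and Yu \cite{WXY} did this in the untwisted case for large scalar curvature. To treat all metrics of positive scalar curvature we use Kato's inequality, following Ma, Wang, Xie, Yu and Zhu \cite{M1}. The final bordism argument (\S\ref{eta}) is that of \cite{AW,PS}, with the vanishing theorem of \cite{M2} in place of injectivity of the assembly map.

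One case of the conjecture as literally stated remains open: that of a cocycle which does not grow subexponentially and yet extends to some other smooth subalgebra. We know no such example. There we prove that the left hand side of \eqref{conj} is a polynomial, but we do not identify its coefficients.

\section{Multipliers and twisted $\ell^1$-algebras}\label{alg}

Let $\G$ be finitely generated, with word metric $d$ and $|g|=d(e,g)$. Fix $\varkappa\ge1$ such that balls of radius $r\ge1$ have at most $e^{\varkappa r}$ elements. A $j$-cocycle is a real, invariant, alternating cocycle on $\G^{j+1}$. We fix a $2$-cocycle $\fc$. It has \emph{subexponential growth} if $|\fc(e,g,g')|\le C_\delta e^{\delta(|g|+|g'|)}$ for every $\delta>0$.

Let $\mu_g$ be the barycentric coordinates on the simplex with vertex set $\G$. A $j$-cocycle $b$ defines the form
\begin{equation}\label{whitney}
\w_b=\sum b(g_0,\dots,g_j)\,\mu_{g_0}d\mu_{g_1}\cdots d\mu_{g_j}=\sum b(v,g_1,\dots,g_j)\,d\mu_{g_1}\cdots d\mu_{g_j},
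\end{equation}
where $v\in\G$ is arbitrary. It has constant coefficients, and its integral over the face $[g_0,\dots,g_j]$ is $b(g_0,\dots,g_j)$. We let $\fc^k$ be the cocycle obtained by integrating $\w_\fc^k$ over the $2k$-faces. This is the antisymmetrized $k$-th cup power of $\fc$. A constant form is determined by its integrals over faces, so
\begin{equation}\label{mult}
\w_{\fc^k}=\w_\fc^k .
\end{equation}

The cyclic cocycle $\tau_b$ on $\C\G$ takes the value $b(e,g_1,g_1g_2,\dots,g_1\cdots g_j)$ on $(\delta_{g_0},\dots,\delta_{g_j})$ if $g_0\cdots g_j=e$, and $0$ otherwise. For $j=2k$ and an idempotent matrix $P$ we put, whenever this is defined,
\[
\langle b,P\rangle=(2\pi i)^k\frac{(2k)!}{k!}\,(\tau_b\#\tr)(P,\dots,P).
\]

Let $\sigma^s(g,g')=e^{is\fc(e,g,gg')}$. The algebras $M_q(\ell^1(\G,\sigma^s))$ share the underlying Banach space, with norm $\sum_g\|x(g)\|$, and the trace $\tr_{(2)}x=\tr x(e)$. A \emph{continuous family of idempotents} on an open interval $I$ is a norm continuous map $s\mapsto P_s$ such that $P_s$ is idempotent in $M_q(\ell^1(\G,\sigma^s))$.

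Let $G$ be the discrete group $\G\times\R$ with product
\[
(g,a)(g',a')=(gg',\,a+a'+\fc(e,g,gg')).
\]
For $y=(g,a)$ write $|y|=|g|$ and $a(y)=a$. The map $\pi_s\colon\ell^1G\to\ell^1(\G,\sigma^s)$, $\delta_{(g,a)}\mapsto e^{isa}\delta_g$, is a contractive homomorphism.

\begin{lem}\label{lift}
Let $(P_s)_{s\in I}$ be a continuous family of idempotents and $s_0\in I$. There are an open interval $I_0\ni s_0$, a number $\delta>0$ and $p\in M_q(\ell^1G)$ with the following properties.
\begin{enumerate}
\item For $s\in I_0$ the element $\pi_s(p)$ is an idempotent similar to $P_s$.
\item $\sum_y\|p(y)\|e^{\delta|y|}<\infty$.
\item If $\fc$ has subexponential growth, then $\sum_y\|p(y)\|e^{\delta|y|}|a(y)|^j<\infty$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Approximate $P_{s_0}$ by a finitely supported $u$, and regard $u$ as a function on $\G\times\{0\}\subset G$. Put $b=4(u-u^2)\in M_q(\C G)$. Then $\pi_{s_0}(b)$ is as small as we like.

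For $a\in\R$ there is a rapidly decreasing $z_a\in\ell^1(\{e\}\times a\mathbb Z)$ of arbitrarily small norm such that $\pi_s(z_a)=e^{isa}-e^{is_0a}$ for $s$ near $s_0$. Indeed, multiply the function $e^{i\theta}-e^{is_0a}$ on the circle by a narrow smooth bump which equals $1$ near $\theta=s_0a$. The product is small in $H^1$, hence its Fourier coefficients are small in $\ell^1$. Put
\[
b'=\sum_{(g,a)}b(g,a)\,\delta_{(g,0)}(e^{is_0a}+z_a).
\]
Then $\|b'\|$ is small and $\pi_s(b')=\pi_s(b)$ for $s$ near $s_0$. Using the binomial series, define
\begin{equation}\label{series}
p=\tfrac12+(u-\tfrac12)(1-b')^{-1/2}.
\end{equation}
Since $(u-\frac12)^2=\frac14(1-b)$, the element $\pi_s(p)$ is idempotent for $s$ near $s_0$. It is close to $P_s$, hence similar to it.

There is $L$ with $|y|\le nL$ on the support of $(b')^n$. This gives (2) for small $\delta$. If $\fc$ has subexponential growth, the central coordinate of a product of $n$ elements in the support of $b'$ differs from the sum of their central coordinates by $e^{o(n)}$. As $b'$ is rapidly decreasing in $a$, the sum in (3) formed with $(b')^n$ is at most $e^{\delta nL+o(n)}\|b'\|^{n-1}$. This gives (3).
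\end{proof}

In \S\S\ref{loops}--\ref{poly} we fix such $p$ and $I_0$, and we write $F(s)=\tr_{(2)}\pi_s(p)$.

\section{Traces as integrals over simplices}\label{loops}

The formalism of this section is adapted from \cite[\S3]{O1}.

A \emph{loop} of dimension $n$ is a tuple $y=(y_0,\dots,y_n)$ of elements $y_i=(g_i,a_i)\in G$ whose product has the form $(e,A)$. Note that $A-\sum a_i$ depends only on the $g_i$. The \emph{weight} of the loop is $p[y]=\tr(p(y_0)\cdots p(y_n))$. For $s\in I_0$,
\begin{equation}\label{total}
\sum_y p[y]e^{isA}=\tr_{(2)}\pi_s(p)^{n+1}=F(s).
\end{equation}
Extend $(y_i)$ periodically and choose $x_i\in G$ with $x_i=x_{i-1}y_i$. Let $\gamma_i$ be the image of $x_i$ in $\G$. Then $x_{i+n+1}=x_i(e,A)$.

Let $\widetilde\Delta_n=\{t_0\le\dots\le t_n\le t_0+1\}$ and put $t_{i+n+1}=t_i+1$. A point of $\widetilde\Delta_n$ defines step functions $x(t)=x_i$ and $\gamma(t)=\gamma_i$ for $t\in[t_i,t_{i+1})$. Let $\mathsf v=\sum_{i=0}^n\partial/\partial t_i$. We identify $\widetilde\Delta_n/\R\mathsf v$ with the simplex $\Delta_n=\{t_0=0\}$, oriented by $dt_1\cdots dt_n$.

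A \emph{form on loops} assigns to each loop of dimension $n$ or $n-1$ a complex differential form on $\widetilde\Delta_n$ or $\widetilde\Delta_{n-1}$, subject to two conditions.
\begin{itemize}
\item It is invariant under the flow of $\mathsf v$ and under shifting the index $i$.
\item Its restriction to the face $t_i=t_{i+1}$ is the form of the loop in which $x_i$ is deleted, that is, in which $y_i,y_{i+1}$ are replaced by their product.
\end{itemize}
All our forms are $C^2$ up to the boundary. A form is \emph{basic} if its contraction with $\mathsf v$ vanishes. A \emph{connection} is a $1$-form $\alpha$ with $\alpha(\mathsf v)=1$.

\begin{lem}\label{stokes}
Let $n$ be even and let $\beta$ be a basic $(n-1)$-form on loops. Assume:
\begin{enumerate}
\item For fixed $g_i$, the restriction of $\beta$ to $t_0=0$ is a finite combination of forms independent of the $a_i$, with coefficients $\prod_i a_i^{j_i}e^{is_ia_i}$, where $s_i\in I_0$.
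\item For every $\delta>0$, the coefficients of $\beta$ and $d\beta$ are bounded by $e^{\delta\sum|g_i|}$ times a polynomial in the $a_i$.
\end{enumerate}
In both conditions, positive powers of the $a_i$ are allowed only if $\fc$ has subexponential growth. Then $\sum_yp[y]\int_{\Delta_n}d\beta=0$.
\end{lem}

\begin{proof}
All sums converge absolutely by Lemma \ref{lift}. By Stokes' theorem the expression is a signed sum of face contributions. Each of them is a sum over the loops of dimension $n-1$ in which one factor $p$ of the weight is replaced by $p^2$. We have $\sum_a(p^2-p)(g,a)e^{isa}=0$ for all $g$ and all $s\in I_0$. In the subexponential case this may be differentiated in $s$. By (1) we may therefore replace $p^2$ by $p$. So each face contributes $\pm S$, where $S=\sum_{y'}p[y']\int_{\Delta_{n-1}}\beta$. Shifting the index preserves $\beta$ and the weights. It permutes the $n$ barycentric coordinates of $\Delta_{n-1}$ cyclically and thus reverses the orientation. Hence $S=-S=0$.
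\end{proof}

Let $n=2m$. Suppose $\alpha,\alpha_1$ are $1$-forms on loops with the same contraction, and that this contraction does not depend on the $t_i$. Then
\[
\cs(\alpha,\alpha_1)=(\alpha-\alpha_1)\wedge\sum_{j=0}^{m-1}(d\alpha)^j(d\alpha_1)^{m-1-j}
\]
is basic, with differential $(d\alpha)^m-(d\alpha_1)^m$. Put $\ell_i=t_{i+1}-t_i$. The form $\alpha_0=\sum_{i=0}^n\ell_i\,dt_i$ is a connection. On $\Delta_n$ we have $d\alpha_0=-\sum_{i=1}^{n-1}dt_i\wedge dt_{i+1}$, so
\begin{equation}\label{can}
\int_{\Delta_n}(d\alpha_0)^m=(-1)^m\,m!/n!\,.
\end{equation}

\begin{prop}\label{streda}
Assume that $\fc$ has subexponential growth and $0\in I_0$. Then $F$ is smooth and
\[
(-2\pi)^kF^{(k)}(0)=\langle\fc^k,\pi_0(p)\rangle\qquad(k\ge0),
\]
where the sum defining the right hand side converges absolutely.
\end{prop}

\begin{proof}
Smoothness and convergence follow from Lemma \ref{lift}. Let $n=2k>0$. By the group law of $G$,
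\[
\alpha:=\sum_{i,j=0}^n\ell_j\bigl(a(x_j^{-1}x_i)-a(x_j^{-1}x_{i-1})\bigr)dt_i=\sum_{i,j=0}^n\ell_j\bigl(a_i+\fc(\gamma_j,\gamma_{i-1},\gamma_i)\bigr)dt_i .
\]
The two expressions show that $\alpha$ is a form on loops with $\alpha(\mathsf v)=A$. Now use
\[
\fc(\gamma_j,\gamma_{i-1},\gamma_i)=\fc(e,\gamma_j,\gamma_{i-1})+\fc(e,\gamma_{i-1},\gamma_i)-\fc(e,\gamma_j,\gamma_i)
\]
and $\sum d\ell_j=0$. They give $d\alpha=\sum\fc(e,\gamma_j,\gamma_i)\,d\ell_j\wedge d\ell_i$, which is the pullback of $\w_\fc$. Hence $\int_{\Delta_n}(d\alpha)^k=\fc^k(\gamma_0,\dots,\gamma_n)$. Apply Lemma \ref{stokes} to $\cs(\alpha,A\alpha_0)$. With \eqref{can} and \eqref{total} we get
\[
(\tau_{\fc^k}\#\tr)(\pi_0p,\dots,\pi_0p)=(-1)^k\frac{k!}{(2k)!}\sum_yp[y]A^k=i^k\frac{k!}{(2k)!}F^{(k)}(0).\qedhere
\]
\end{proof}

\section{Connections with small curvature}\label{conn}

From now on $\fc$ is arbitrary. For a $2$-form $\Omega$ on $\Delta_n$, $n=2m$, the Pfaffian is defined by $\Omega^m=m!\Pf(\Omega)\,dt_1\cdots dt_n$. Put $M_p=1+\sum_y\|p(y)\|(1+|y|)$. Given $h>0$, write $\zeta=e^{ihA}$.

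\begin{prop}\label{small}
For every $\delta>0$ there are $k,n_0\in\mathbb N$ and $h_0>0$ with the following property. Let $n\ge n_0$ be even and $0<h<h_0$. Then there is a function $l\ge1$ on $G$ with $l(y)\le C(1+|y|)$ and $\sum\|p(y)\|l(y)\le3M_p$. Moreover there is a connection $\alpha$, defined on the loops with $\zeta\ne1$, whose restriction to $t_0=0$ is $\alpha'+(1-\zeta)^{-1}\alpha''$, where:
\begin{enumerate}
\item The forms $\alpha',\alpha''$ are defined for all loops. For fixed $g_i$ they are finite combinations of forms independent of the $a_i$, with coefficients $e^{ih\sum j_ia_i}$, $j_i\in\{0,\pm1\}$. Their coefficients and those of their differentials are bounded by a polynomial in the $|g_i|$.
\item Every wedge product of more than $k$ factors $\alpha''$, $d\alpha''$ vanishes.
\item $|\Pf(d\alpha'+z\,d\alpha'')|\le\delta^n\prod_{i=1}^nl(y_i)$ for all $z\in\C$ with $|z|\le1$.
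\end{enumerate}
\end{prop}

The proof takes up this section. It uses an integer $r\ge2$ and a number $R\ge20r$, which are chosen at the end. We fix $\ep=1/200$. Constants $C$ depend only on $\varkappa$, while constants $C_r$ may also depend on $r$.

\subsection{A convex measure of concentration}
Let $\chi(u)=\min(1,(2-u)_+)$ and $N=N_r=\lceil10\varkappa r/\ep\rceil$. For a finitely supported measure $P$ on $\G$ of mass at most $1$, and for $v\in\G$, define
\begin{gather*}
E_r(P)_v=\sum_g\chi(d(v,g)/r)P(g),\qquad\lambda_v=(2E_r(P)_v-1)_+,\qquad q_r(P)=\max_v\lambda_v,\\
\phi_r(P)=\Bigl(2^{-N}+\sum_v\lambda_v^N\Bigr)^{1/N},\qquad U_r(P)_v=\bigl(\lambda_v/\phi_r(P)\bigr)^{N-1}.
\end{gather*}

\begin{lem}\label{conc}
Omit $r$ and $P$ from the notation, and let a dot denote the derivative along a path of measures.
\begin{enumerate}
\item The support of $U$ has diameter less than $4r$. Also $\sum U_v\le1+\ep$, and $\sum U_v\ge1-\ep$ if $q\ge\frac34$.
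\item $\max(q,\frac12)\le\phi\le(1+\ep)\max(q,\frac12)$.
\item $\phi$ is convex, and $\dot\phi=2\langle U,\dot E\rangle$.
\item $\|(\sqrt U)^{\boldsymbol\cdot}\|_2\le9N\|\dot E\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda_v>0$, the open ball of radius $2r$ about $v$ has mass greater than $\frac12$. Two such balls meet. So the support has diameter less than $4r$ and at most $e^{4\varkappa r}$ elements. We have $(1+e^{4\varkappa r})^{1/N}\le1+\ep$. This gives (2) and, by H\"older's inequality,
\[
\sum_v(\lambda_v/\phi)^{N-j}\le(1+\ep)^j\qquad(j=1,3).
\]
If $q\ge\frac34$, then $q\sum U_v\ge\sum U_v\lambda_v=\phi(1-(2\phi)^{-N})\ge q(1-\ep)$. This proves (1). The $\lambda_v$ are convex and nonnegative, which gives (3). Finally $|\dot\lambda_v|\le2\|\dot E\|_\infty$, $|\dot\phi|\le4\|\dot E\|_\infty$ and $\phi\ge\max(\frac12,\lambda_v)$. Hence $|(\sqrt{U_v})^{\boldsymbol\cdot}|\le6N(\lambda_v/\phi)^{(N-3)/2}\|\dot E\|_\infty$, and (4) follows.
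\end{proof}

\subsection{Construction of the connection}
A \emph{field} is a periodic function of $t$, with values in the finitely supported functions on $\G$, which is determined by the step function $\gamma(\cdot)$ and is equivariant under $\G$ and under time shifts. Integrals in $t$ and convolutions are taken over $\R/\mathbb Z$. For a probability density $\rho$ on $[0,1]$ let $K_\rho(t)=-\int_t^1\rho$ on $[0,1)$, so that $K_\rho'=\rho-\delta_0$. Two fields $U,E$ give a form on loops
\[
\vartheta[U,E,\rho]=\int\langle U,K_\rho*dE\rangle\,dt ,
\]
where $d$ is the differential in the variables $t_i$. Since $dE(\mathsf v)=-\partial_tE$,
\begin{equation}\label{contr}
\vartheta[U,E,\rho](\mathsf v)=\int\langle U,E-\rho*E\rangle\,dt .
\end{equation}

Put $\tau_j=2^j\ep/(n+1)$, $J=\lceil\sqrt r\rceil$ and $J'=r^2$. Let $n$ be so large that $2\tau_{J'}<1$. Choose smooth probability densities $\rho_j\le2/\tau_j$ supported in $(0,\tau_j)$, and put $\varrho_j=\rho_0*\dots*\rho_j$. Define the fields
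\begin{gather*}
P_j=\varrho_j*\delta_{\gamma(\cdot)},\qquad T=E_{10r}(P_{J'})^2,\\
W_J=(1+\ep)^{-1}U_r(P_J),\qquad W_{j+1}=\rho_{j+1}*W_j\quad(j\ge J),
\end{gather*}
and the forms
\[
\vartheta_j=\begin{cases}
2\vartheta[U_r(P_j),E_r(P_j),\rho_{j+1}],&0\le j<J,\\
2\vartheta[U_{4r}(W_j),E_{4r}(W_j),\rho_{j+1}],&J\le j<J',\\
\vartheta[T,T,1],&j=J'.
\end{cases}
\]
Let $Z_j=\vartheta_j(\mathsf v)$. By \eqref{contr}, Lemma \ref{conc}(3) and Jensen's inequality,
\begin{equation}\label{tele}
Z_j\ge\int\phi_r(P_j)-\int\phi_r(P_{j+1})\ge0\qquad(j<J).
\end{equation}
The same holds with $\phi_{4r}$ and $W_j$ for $J\le j<J'$. Furthermore $Z_{J'}=\int\|T\|_2^2-\|\int T\|_2^2\ge0$.

These forms detect loops that are spread out. The remaining loops are detected by the twist. For $v\in\G$ and $x\in G$ with image $\gamma\in\G$, put
\[
f_v(x)=\chi(d(v,\gamma)/R)\,e^{ih\,a((v,0)^{-1}x)} .
\]
Write $f_v(t)=f_v(x(t))$ and $\Delta_if_v=f_v(x_i)-f_v(x_{i-1})$. Then $f_v(t+1)=\zeta f_v(t)$. Left translation of the $x_i$ permutes the functions $f_v$ up to constant phases. Define
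\[
\xi_v=-\sum_{i=0}^n\Delta_if_v\Bigl(\int_{t_i-1}^{t_i}\bar f_v\,dt\Bigr)dt_i .
\]
These forms are compatible with faces and with index shifts, and
\[
\xi_v(\mathsf v)=-\int_0^1\bar f_v(t)\bigl(f_v(t+1)-f_v(t)\bigr)dt=(1-\zeta)\int_0^1|f_v|^2dt .
\]
On $t_0=0$ put $u_v=\int_0^1f_v\,dt$. Then $du_v=-\sum_{i\ge1}\Delta_if_v\,dt_i$, and
\begin{equation}\label{pole}
\xi_v=\bar u_v\,du_v+(1-\zeta)\xi'_v,\qquad\xi'_v=\sum_{i=1}^n\Delta_if_v\Bigl(\int_{t_i}^1\bar f_v\,dt\Bigr)dt_i .
\end{equation}

Let $\Lambda$ be the cardinality of a ball of radius $20r$, and put $\theta_v=\int\chi(d(v,\gamma(t))/10r)\,dt$. Then $\sum_v\theta_v\le\Lambda$. Choose a smooth $\psi\colon\R\to[0,1]$ with $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$, and put $\omega_v=\Lambda\psi(\Lambda\theta_v/\ep)$. At each point at most
\[
k:=2\Lambda^2/\ep
\]
of the pairs $(\omega_v,d\omega_v)$ are nonzero. Finally set
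\[
Z=\sum_{j=0}^{J'}Z_j+\sum_v\omega_v\int|f_v|^2,\qquad
\alpha=\frac1Z\Bigl(\sum_{j=0}^{J'}\vartheta_j+\frac1{1-\zeta}\sum_v\omega_v\xi_v\Bigr).
\]

\begin{lem}
$Z\ge\ep$.
\end{lem}

\begin{proof}
All terms of $Z$ are nonnegative. Suppose $\theta_v\ge\ep/\Lambda$ for some $v$. Then $\omega_v=\Lambda$, and $\int|f_v|^2\ge\theta_v$ because $R\ge20r$, so $Z\ge\ep$. We may therefore assume that $\theta_v<\ep/\Lambda$ for all $v$, and also that $\sum_{j<J'}Z_j\le\ep$. We show that then $Z_{J'}\ge\ep$.

By Lemma \ref{conc}(2), if a field satisfies $\int\phi\ge1-c\ep$, then $q\ge\frac34$ outside a set of times of measure $4(c+1)\ep$. Now $P_0(t)$ is a Dirac mass outside a set of measure $(n+1)\tau_0=\ep$. Hence $\int\phi_r(P_0)\ge1-\ep$, and $\int\phi_r(P_J)\ge1-2\ep$ by \eqref{tele}. So $q_r(P_J)\ge\frac34$ outside a set of measure $12\ep$. At such times $W_J$ has mass at least $1-2\ep$ and support of diameter less than $4r$, so that $q_{4r}(W_J)\ge1-4\ep$. It follows that $\int\phi_{4r}(W_J)\ge1-16\ep$, and then $\int\phi_{4r}(W_{J'})\ge1-17\ep$. Thus $\max_vE_{4r}(W_{J'})_v\ge\frac78$ on a set of measure at least $1-72\ep>\frac12$.

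If $E_{4r}(W_J)_v>0$, then $P_J$ gives mass greater than $\frac12$ to the ball of radius $10r$ about $v$. Hence $E_{4r}(W_J)\le2E_{10r}(P_J)$. By convolution the same holds for $J'$. We obtain $\int\|T\|_2^2\ge\frac12(\frac7{16})^4>2\ep$. On the other hand $\|\int T\|_2^2\le\sum_v\theta_v^2\le\ep$.
\end{proof}

So $\alpha$ is a connection. By \eqref{pole} it has the required form, with
\[
\alpha'=\frac1Z\Bigl(\sum_j\vartheta_j+\sum_v\omega_v\xi'_v\Bigr),\qquad\alpha''=\sum_v\frac{\omega_v}Z\,\bar u_v\,du_v .
\]
These forms depend on the $a_i$ only through the products $f_v(x_i)\bar f_v(x_j)$ with $0\le i,j\le n$, and they do so affinely. This gives the first assertion in (1). At each point, every term of $\alpha''$ and $d\alpha''$ contains one of at most $k$ forms $du_v$. This gives (2).

\subsection{The curvature estimate}
Put
\[
l(y)=1+|y|+R\sup_v|f_v(y)-f_v((e,0))|,\qquad l_i=l(y_i).
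\]
Then $|\Delta_if_v|\le l_i/R$. The last summand of $l(y)$ is at most $2R$. Only finitely many $v$ contribute to it, so its upper limit as $h\to0$ is at most $|y|$. By dominated convergence $\sum\|p(y)\|l(y)\le3M_p$ for all $h$ below some $h_0=h_0(R)$.

We write forms on $\Delta_n$ in the frame $\partial_i=l_i^{-1}\partial/\partial t_i$, $1\le i\le n$. For an $n\times n$ matrix $B$ with singular values $s_1\ge s_2\ge\dots$, put
\[
\|B\|_\#=\max_\nu s_\nu(B)(\nu/n)^2 .
\]
Then $|\det B|\le(9\|B\|_\#)^n$, and $\|B\|_\#\le\|B\|_1/n$, where $\|\cdot\|_1$ is the trace norm. Ky Fan's inequalities give
\begin{equation}\label{fan}
\Bigl\|\sum_{j=1}^LB_j\Bigr\|_\#\le L^2\sum_{j=1}^L\|B_j\|_\#,\qquad s_{3\nu-2}(X^*KX')\le s_\nu(X)s_\nu(K)s_\nu(X').
\end{equation}
We also use $s_\nu(X)\le\|X\|_{HS}/\sqrt\nu$.

The matrix of $d\vartheta[U,E,\rho]$ is $B-B^T$, where $B_{ii'}=\int\langle\partial_iU,K_\rho*\partial_{i'}E\rangle\,dt$. We have $\|\varrho_j\|_2^2\le2/\tau_j$ and $\|K_{\rho_j}\|_2^2\le\tau_j$. Moreover $l_i\partial_iP_j(t)=\varrho_j(t-t_i)(\delta_{\gamma_{i-1}}-\delta_{\gamma_i})$. With Lemma \ref{conc}(4) this gives
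\begin{equation}\label{raw}
\|\partial_iE_r(P_j)\|_\infty\le r^{-1}\varrho_j(t-t_i),\qquad\bigl\|\partial_i\sqrt{U_r(P_j)}\bigr\|_2\le C\varrho_j(t-t_i).
\end{equation}
By the Cauchy--Schwarz inequality, $\|\partial_iW_J\|_1\le C\varrho_J(t-t_i)$. Convolving and using Lemma \ref{conc}(4) again, we get for $j\ge J$
\begin{equation}\label{summ}
\|\partial_iW_j\|_1\le C\varrho_j(t-t_i),\qquad\bigl\|\partial_i\sqrt{U_{4r}(W_j)}\bigr\|_2\le Cr\varrho_j(t-t_i).
\end{equation}
We now estimate the terms of $d\alpha'+z\,d\alpha''$ in five groups. All Hilbert space norms are those of $L^2(\R/\mathbb Z\times\G)$.

\smallskip\noindent\emph{(a) The forms $d\vartheta_j$ with $j<J$.} Let $U=U_r(P_j)$ and $E=E_r(P_j)$. Then $B_{ii'}$ is twice the scalar product of $\partial_i\sqrt U$ and $\sqrt U\,(K_{\rho_{j+1}}*\partial_{i'}E)$. By \eqref{raw} their squared norms are at most $C/\tau_j$ and $C\tau_j/r^2$. Hence $\|B\|_1\le Cn/r$, and
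\[
\Bigl\|\sum_{j<J}d\vartheta_j\Bigr\|_\#\le CJ/r .
\]

\noindent\emph{(b) The forms $d\vartheta_j$ with $J\le j<J'$.} Let $U=U_{4r}(W_j)$ and $\tilde K=K_{\rho_{j+1}}*\rho_j*\dots*\rho_{J+1}$. Then $B=4X^*KX'$. Here $X$ has columns $\partial_i\sqrt U$, the operator $X'$ has columns $\partial_i\sqrt{W_J}$, and $K$ has the kernel
\[
\sqrt{U(t)_v}\;\tilde K(t-t')\,\chi(d(v,v')/4r)\,\sqrt{W_J(t')_{v'}} .
\]
By \eqref{raw} and \eqref{summ}, $\|X\|_{HS}^2\le Cr^2n/\tau_j$ and $\|X'\|^2_{HS}\le Cn/\tau_J$. Since $U$ and $W_J$ have mass at most $2$, also $\|K\|^2_{HS}\le C\tau_j$. Therefore $s_\nu(B)\le Cr(n\tau_J)^{-1/2}(n/\nu)^{3/2}$. As $n\tau_J\ge\ep2^{J-1}$, we get from \eqref{fan}
\[
\Bigl\|\sum_{J\le j<J'}d\vartheta_j\Bigr\|_\#\le Cr^72^{-J/2}.
\]

\noindent\emph{(c) The form $d\vartheta_{J'}$.} Let $E=E_{10r}(P_{J'})$. Then $B=4X^*KX$, where $X$ has columns $\partial_iE$, so that $\|X\|_{HS}^2\le4\Lambda n/\tau_{J'}$. The operator $K$ is the direct sum over $v$ of the operators on $L^2[0,1]$ with kernel
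\[
E(t)_v\,(t-t'-1_{t>t'})\,E(t')_v .
\]
Put $L_v=\int E_v^2\le\theta_v$. The part with $t-t'$ has trace norm at most $2L_v$. The substitution $t\mapsto\int_0^tE_v^2$ identifies the part with $1_{t>t'}$, up to its null space, with the Volterra operator on $L^2[0,L_v]$. That operator has singular values $2L_v/((2\nu-1)\pi)$. So the $v$-th summand has at most $CL_v/x$ singular values greater than $x$. Summing over $v$ gives $s_\nu(K)\le C\Lambda/\nu$. By \eqref{fan},
\[
\|d\vartheta_{J'}\|_\#\le C\Lambda^2/(n\tau_{J'})\le Ce^{40\varkappa r}2^{-r^2}.
\]

\noindent\emph{(d) The forms $\omega_v\,d\xi'_v$.} We have $d\xi'_v=\sum_{i<i'}\Delta_if_v\,\overline{\Delta_{i'}f_v}\,dt_i\wedge dt_{i'}$. Its upper triangular part is the matrix $\Sigma=(1_{i<i'})$ multiplied on both sides by diagonal matrices of norm at most $1/R$. The matrix $\Sigma^T+\frac12$ is a compression of the Volterra operator on $L^2[0,n]$, so $s_\nu(\Sigma)\le2n/\nu$. Hence
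\[
\Bigl\|\sum_v\omega_v\,d\xi'_v\Bigr\|_\#\le Ck^3\Lambda/R^2 .
\]

\noindent\emph{(e) The remaining terms.} The terms (a)--(d) occur in $d\alpha'$ with the factor $1/Z\le1/\ep$. What remains of $d\alpha'+z\,d\alpha''$ is
\[
-Z^{-1}dZ\wedge\alpha'+Z^{-1}\sum_vd\omega_v\wedge\xi'_v+z\sum_vd(\omega_v\bar u_v/Z)\wedge du_v .
\]
This form has rank at most $4k+2$. The coefficients of $\vartheta_j$ and $dZ_j$ are bounded by $C_r$, by \eqref{raw}, \eqref{summ}, the formula for $\partial_iP_{J'}$ and $\int\varrho_j=1$. So are those of $d\omega_v$, $\xi'_v$, $du_v$ and $d\int|f_v|^2$. For $|z|\le1$ the matrix therefore has operator norm at most $C_rn$, and its $\#$-norm is at most $C_r/n$.

\smallskip
Now choose $r$ so that (a)--(c) are small. This fixes $k$. Then choose $R$ so that (d) is small, which fixes $h_0$. Finally choose $n_0$ so that (e) is small. By \eqref{fan} we can achieve $9\|d\alpha'+z\,d\alpha''\|_\#\le\delta^2$. Since $\Pf^2=\det$, this is (3). The same formulas bound all coefficients in the frame $\partial_i$ for fixed $n$, also for loops of dimension $n-1$. This completes the proof of (1), and of Proposition \ref{small}. \qed

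\section{Dependence of the trace on the twist}\label{poly}

\begin{theorem}\label{trace}
Let $\G$ be a finitely generated group and $\fc$ a $2$-cocycle on $\G$. For every continuous family of idempotents $P_s\in M_q(\ell^1(\G,\sigma^s))$ on an open interval, $\tr_{(2)}P_s$ is a polynomial in $s$.
\end{theorem}

\begin{proof}
The assertion is local. By Lemma \ref{lift} it suffices to show that $F$ is a polynomial on $I_0$. Apply Proposition \ref{small} with $\delta=1/(6M_p)$. Let $n=2m\ge n_0$ and $0<h<h_0$, and let $s$ be such that
\begin{equation}\label{room}
[\,s-(n+k+1)h,\;s+(n+k+1)h\,]\subset I_0 .
\end{equation}
Define
\[
\beta=e^{isA}(1-\zeta)^{k+1}\cs(\alpha,\alpha_0)
\]
on the loops with $\zeta\ne1$, and $\beta=0$ on the others. A loop and its faces have the same $\zeta$, so $\beta$ is a basic form on loops. By Proposition \ref{small}(2), on $t_0=0$ the form $e^{-isA}\beta$ is a polynomial in $1-\zeta$, $\alpha'$, $\alpha''$, $\alpha_0$ and their differentials, and it is divisible by $1-\zeta$. This expression is thus valid for all loops. By Proposition \ref{small}(1), the frequencies of $\beta$ in each $a_i$ have the form $s+jh$ with $|j|\le m+k+1$. They lie in $I_0$ by \eqref{room}. So Lemma \ref{stokes} applies. With \eqref{total} and \eqref{can} it gives
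\[
\sum_{j=0}^{k+1}(-1)^{m+j}\binom{k+1}jF(s+jh)=\sum_{y:\,\zeta\ne1}p[y]\,e^{isA}(1-\zeta)^{k+1}\;n!\int_{\Delta_n}\Pf(d\alpha)\,dt_1\cdots dt_n .
\]

The function $z\mapsto\Pf(d\alpha'+z\,d\alpha'')$ is a polynomial of degree at most $k$. By Proposition \ref{small}(3) and the maximum principle it is bounded by $\max(1,|z|)^k\delta^n\prod l(y_i)$ on all of $\C$. Taking $z=(1-\zeta)^{-1}$ we obtain
\[
|(1-\zeta)^{k+1}\Pf(d\alpha)|\le2^{k+1}\delta^n\prod_{i=1}^nl(y_i).
\]
Since $\Delta_n$ has volume $1/n!$, it follows that
\[
\Bigl|\sum_{j=0}^{k+1}(-1)^j\binom{k+1}jF(s+jh)\Bigr|\le2^{k+1}q\,\delta^n(3M_p)^{n+1}=3qM_p\,2^{k+1-n}.
\]

For $s$ in a compact subset of $I_0$ and small $h$, condition \eqref{room} allows $n\ge c/h$, with $c>0$ independent of $h$. The integer $k$ depends on neither $n$ nor $h$. So the $(k+1)$-st difference of the continuous function $F$ is $o(h^{k+1})$, locally uniformly on $I_0$. Hence $F^{(k+1)}=0$ in the sense of distributions.
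\end{proof}

\section{The twisted index class over $\ell^1$}\label{index}

Let $Y$ be a Riemannian spin manifold with a $\G$-covering $\widetilde Y$. A partition of unity subordinate to a finite trivializing cover lifts to a partition of unity $(\mu_g)_{g\in\G}$ on $\widetilde Y$ with $\mu_{g'g}(g'x)=\mu_g(x)$. Then \eqref{whitney} defines closed forms $\w_b$ on $Y$. Put
\[
\varpi_v=\sum_{g,g'}\fc(v,g,g')\mu_g\,d\mu_{g'},\qquad\varphi_{uv}=\sum_g\fc(u,v,g)\mu_g .
\]
The cocycle identity gives
\[
d\varpi_v=\w_\fc,\qquad\varpi_u-\varpi_v=d\varphi_{uv},\qquad\varphi_{uv}+\varphi_{vw}-\varphi_{uw}=\fc(u,v,w).
\]
Let $D_s$ be the Dirac operator on $\widetilde Y$ twisted by $d+is\varpi_e$. This is the construction of \cite[\S3]{AW} with $\omega=\w_\fc$ and $\psi_g=-\varphi_{e,g^{-1}}$, and its multiplier is $\sigma^s$. Since the functions $\psi_g$ are explicit, $\widetilde Y$ need not be simply connected.

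Let $\mathcal F$ be a fundamental domain. Identify the spinors on $v\mathcal F$ with those on $\mathcal F$ by multiplying with $e^{is\varphi_{ev}}$ and translating. An operator $T$ which commutes with the projective action then has blocks $e^{is\fc(e,u,v)}\widehat T(u^{-1}v)$. We call such operators \emph{invariant}. The map $T\mapsto\widehat T$ turns composition into $\sigma^s$-twisted convolution.

We write $\|\w_\fc\|$ for the pointwise norm of Clifford multiplication by $\w_\fc$.

\begin{prop}\label{l1index}
Let $W$ be a compact even-dimensional spin manifold with a $\G$-covering, with all data of product type near $\partial W$. Let $I$ be a bounded open interval and $\kappa>0$. Assume that $\frac14\scal-|s|\,\|\w_\fc\|\ge\kappa$ on $\partial W$ for $s\in I$. Then there are a continuous family of idempotents $(P_s)_{s\in I}$ and an integer $q_0$ such that the Atiyah--Patodi--Singer index class of $D_s$ is
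\[
\ind D_s=[P_s]-q_0[1]\in K_0(C^*_r(\G,\sigma^s)).
\]
\end{prop}

\begin{proof}
The boundary operator is invertible, so we may compute the index on the manifold $X$ obtained by attaching a half-cylinder to $W$. For an integral operator on $\widetilde X$ let
\[
\|T\|_S=\max\Bigl(\sup_x\int|T(x,y)|\,dy,\ \sup_y\int|T(x,y)|\,dx\Bigr).
\]
This norm is submultiplicative and dominates the $L^2$-operator norm. Consider families $(T_s)_{s\in\bar I}$ of invariant operators whose kernels are bounded, jointly continuous in $(s,x,y)$ and of uniformly bounded propagation. Let $\mathcal B$ be their completion for $\sup_s\|T_s\|_S$. Let $\mathcal J$ be the closed ideal spanned by those families whose support is compact modulo $\G$.

Choose $V\in C_c^\infty(X)$ with $\frac14\scal-|s|\,\|\w_\fc\|+V\ge\kappa$ on $X$ for $s\in I$. Put $H=D^2+V$, omitting $s$ from the notation. By the Lichnerowicz formula and Kato's inequality \cite{HSU}, the kernel of $e^{-tH}$ is bounded by $e^{-\kappa t}$ times the scalar heat kernel. Hence $\|e^{-tH}\|_S\le e^{-\kappa t}$. The manifold and the twisted bundles have bounded geometry, uniformly in $s$. The Gaussian estimates for the heat kernel and its first derivatives therefore show that $e^{-tH}$ and $De^{-tH}$ belong to $\mathcal B$, with $\|De^{-tH}\|_S\le Ct^{-1/2}$ for $t\le1$. For $t\ge1$ the semigroup law gives $\|De^{-tH}\|_S\le Ce^{-\kappa t}$. Integrating in $t$ and taking adjoints, we get
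\[
H^{-1},\ DH^{-1},\ H^{-1}D\in\mathcal B .
\]

The operator $Q=D^-H^{-1}$ is a parametrix for $D^+$. Its remainders are
\[
S_1=1-D^+Q=VH^{-1},\qquad S_0=1-QD^+=H^{-1}V+H^{-1}c(dV)H^{-1}D^+ .
\]
As in \cite[\S2]{CM}, the index class is $[\Pi]-[e_1]$, where
\[
\Pi=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\ S_1D^+&1-S_1^2\end{pmatrix},\qquad e_1=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Every term of $\Pi-e_1$ is a product of elements of $\mathcal B$ and compactly supported endomorphisms, with at least one factor of each kind. So $\Pi-e_1\in\mathcal J$.

Partition the part of $\mathcal F$ over a large compact set into finitely many small Borel sets. Let $E$ be the invariant projection onto the spinors which, on $\mathcal F$, are constant on each of these sets in local graded orthonormal frames and vanish elsewhere. Then $\|E\|_S=1$ and $Ee_1=e_1E$. By uniform continuity of kernels on compact sets, $ETE\to T$ for every $T\in\mathcal J$ as the partition is enlarged and refined. Invariant operators $T=ETE$ with $\|T\|_S<\infty$ form an algebra isomorphic to $M_q(\ell^1(\G,\sigma^s))$, where $q$ is the rank of $E$ on $\mathcal F$. The two norms are equivalent, uniformly in $s$.

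The elements $u_s=Ee_1+E(\Pi_s-e_1)E$ of these algebras are continuous in $s$. The operator $u_s+(1-E)e_1$ is as close to $\Pi_s$ as we like, uniformly in $s$. So $\|u_s-u_s^2\|_S$ is small, and
\[
P_s=\tfrac12+(u_s-\tfrac12)\bigl(1-4(u_s-u_s^2)\bigr)^{-1/2}
\]
is a continuous family of idempotents. The idempotent $P_s+(1-E)e_1$ is close to $\Pi_s$. Thus $[\Pi_s]-[e_1]=[P_s]-[Ee_1]$.
\end{proof}

\section{Twisted versus higher $\eta$-invariants}\label{eta}

If $Y$ is closed and odd-dimensional and $D_s$ is invertible, the twisted $L^2$-$\eta$-invariant is
\[
\eta_{(2)}(D_s)=\frac1{2\sqrt\pi}\int_0^\infty\operatorname{Tr}_{(2)}\bigl(D_se^{-tD_s^2}\bigr)\frac{dt}{\sqrt t}.
\]
We use two index theorems for $W$ as in Proposition \ref{l1index}, with $0\in I$. The twisted Atiyah--Patodi--Singer theorem \cite[\S4]{AW} states that
\begin{equation}\label{aps1}
\tr_{(2)}\ind D_s=\int_W\hat A(W)\,e^{-s\w_\fc/2\pi}-\eta_{(2)}(D_s^{\partial W}).
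\end{equation}

A \emph{smooth subalgebra} $\Ai\subset C_r^*\G$ is, as in \cite[\S9]{AW}, a projective limit of involutive Banach subalgebras which contain $\C\G$ densely and are closed under holomorphic functional calculus. Let $b$ be a $2k$-cocycle such that $\tau_b$ extends continuously to $\Ai$. The higher Atiyah--Patodi--Singer theorem (\cite{LP}, \cite{Wa}; see \cite[\S9]{AW}) states that
\begin{equation}\label{aps2}
\langle b,\ind D_0\rangle=\int_W\hat A(W)\,\w_b-\eta_b(\partial W).
\end{equation}
Here $\eta_b$ is the pairing of $\tau_b$ with Lott's $\eta$-form, which is defined using the same partition of unity. We multiply this pairing by the universal nonzero constant that makes \eqref{aps2} true. The coefficient $1$ of the integral is forced by the closed case: apply \eqref{aps1} and Proposition \ref{streda} to products of a torus and copies of the $K3$ surface.

\begin{theorem}\label{main}
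Let $M$ be a closed connected odd-dimensional spin manifold of positive scalar curvature with a $\G$-covering, where $\G$ is any finitely generated group. Let $\fc$ be any $2$-cocycle on $\G$. Let $I_M$ be the interval of all $s$ with $\frac14\scal>|s|\,\|\w_\fc\|$ on $M$.
\begin{enumerate}
\item The function $s\mapsto\eta_{(2)}(D_s)$ is a polynomial on $I_M$.
\item Assume that $\fc$ has subexponential growth. If $\tau_{\fc^k}$ extends continuously to a smooth subalgebra of $C^*_r\G$, then
\[
\eta_{\fc^k}(M)=(-2\pi)^k\frac{d^k}{ds^k}\Big|_{s=0}\eta_{(2)}(D_s).
\]
If this is so for all $k$, then $\eta_{\fc^k}(M)=0$ for large $k$, and \eqref{conj} holds on $I_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\colon M\to B\G$ classify the covering. By \cite[Theorem 1.1]{M2}, all higher $\hat A$-genera of a closed spin manifold of positive scalar curvature vanish. Thus $f_*(\hat A(M)\cap[M])=0$ in $H_*(B\G;\Q)$. We have
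\[
\Omega^{spin}_*(B\G)\otimes\Q\cong H_*(B\G;\Q)\otimes\Q[K3,\mathbb HP^2,\mathbb HP^3,\dots],
\]
where homology classes are represented by stably framed manifolds. The $\hat A$-genus is nonzero on $K3$ and zero on $\mathbb HP^j$. So the coefficients of the powers of $K3$ in $[M,f]$ vanish. It follows that there are an integer $L\ge1$ and a compact spin manifold $W\to B\G$ whose boundary consists of $L$ copies of $(M,f)$ and finitely many products $N\times\mathbb HP^j$, $j\ge2$. On each product the reference map factors through $N$.

On the copies of $M$ use the given metric and partition of unity. On $N\times\mathbb HP^j$ use a product metric, and a partition of unity pulled back from $N$. Extend these data over $W$. Let $I\ni0$ be an open interval with compact closure in $I_M$. By shrinking the factors $\mathbb HP^j$ we achieve the hypothesis of Proposition \ref{l1index}.

The products contribute nothing to the $\eta$-invariants. Indeed, their Dirac operator is $D^N\otimes\mathrm z+1\otimes D'$, where $D'$ is the invertible Dirac operator of $\mathbb HP^j$ and $\mathrm z$ is its grading. The involution $i\mathrm z\operatorname{sign}(D')$ anticommutes with this operator and commutes with all data pulled back from $N$. Conjugation by it changes the sign of the integrands of both the twisted and the higher $\eta$-invariant, so these vanish.

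Let $P_s$ and $q_0$ be as in Proposition \ref{l1index}. By \eqref{aps1},
\begin{equation}\label{last}
L\,\eta_{(2)}(D_s)=\int_W\hat A(W)\,e^{-s\w_\fc/2\pi}-\tr_{(2)}P_s+q_0\qquad(s\in I).
\end{equation}
The right hand side is a polynomial by Theorem \ref{trace}. This proves (1).

For (2) we may assume $k\ge1$, since the case $k=0$ is \eqref{last} at $s=0$ compared with \eqref{aps2}. Apply Lemma \ref{lift} at $s_0=0$. By \eqref{series},
\[
\pi_0(p)=\tfrac12+(u-\tfrac12)(1-b_0)^{-1/2}
\]
with $u,b_0\in M_q(\C\G)$ and $\|b_0\|_{\ell^1}<1$. The partial sums of the binomial series lie in $M_q(\C\G)$. They converge in an exponentially weighted $\ell^1$-norm, for which $\tau_{\fc^k}$ is continuous. They also converge in $M_q(\Ai)$. Indeed, closure under holomorphic functional calculus passes to matrices, so $b_0$ has spectral radius less than $1$ over each of the Banach algebras defining $\Ai$. Hence the pairing in \eqref{aps2}, formed in $\Ai$, equals the absolutely convergent sum $\langle\fc^k,\pi_0(p)\rangle$. The class $q_0[1]$ pairs to zero. Proposition \ref{streda}, together with \eqref{aps2} and \eqref{mult}, now gives
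\[
L\,\eta_{\fc^k}(M)=\int_W\hat A(W)\,\w_\fc^k-(-2\pi)^k\frac{d^k}{ds^k}\Big|_{s=0}\tr_{(2)}P_s .
\]
By \eqref{last} the right hand side is $L(-2\pi)^k$ times the $k$-th derivative of $\eta_{(2)}(D_s)$ at $0$. The last assertion follows from (1).
\end{proof}

\begin{cor}\label{CM}
Let $\Ai\subset C^*_r\G$ be the Connes--Moscovici algebra, and assume that the cocycles $\tau_{\fc^k}$ extend continuously to $\Ai$. Then \eqref{conj} holds for all $s\in I_M$, and the sum is finite. No further hypothesis on $\G$ is needed.
\end{cor}

\begin{proof}
The norms of $\Ai$ are given by iterated commutators with the word length \cite[Appendix A]{AW}. So each norm of $\delta_g$ is bounded by a power of $1+|g|$. Continuity of $\tau_\fc$ then forces $\fc$ to have polynomial growth, and Theorem \ref{main} applies.
\end{proof}

For example, the corollary applies whenever $\G$ has rapid decay and $\fc$ has polynomial growth \cite[\S6]{CM}, whether or not $\G$ has torsion. The same proof works for every smooth subalgebra in which the norms of $\delta_g$ grow subexponentially. The case that we have not settled is the following.

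\begin{que}
Can $\tau_\fc$ extend to a smooth subalgebra of $C^*_r\G$ although $\fc$ does not grow subexponentially? If so, is part (2) of Theorem \ref{main} still true for such a cocycle?
\end{que}

\end{document}
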